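\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Cell}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Yb}{\overline Y}

\begin{document}
\title{Weights of cellular integrals on moduli spaces of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
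Brown's vanishing theorem for the motives of $\Mod_{0,n}$ is extended from cellular to weakly cellular divisors. It follows that multiple zeta values of sub-maximal weight are absent from every generalised cellular integral, for all $n$. We then treat all weights at once: each such integral is a period of a motive, attached to a graph, whose graded dimensions are given by a combinatorial formula. As an application we prove Brown's predictions for three infinite families of linear forms in zeta values, and obtain a motive of rank three, as expected by Brown and Zudilin, for their approximations to $\zeta(5)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary}
Let $n\geq 5$ and $\ell=n-3$. A convergent integral over a real cell of the moduli space $\Mod_{0,n}$ is a $\Q$-linear combination of multiple zeta values of weight at most $\ell$. Its usefulness for irrationality proofs depends on many of these weights being absent. For the generalised cellular integrals introduced in \cite{Br}, Brown found the following patterns experimentally.
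\begin{enumerate}
\item The weight $\ell-1$ never occurs.
\item One family of configurations gives only odd zeta values, and another only even zeta values, whatever the parameters.
\item The dual of the odd family gives only $1,\zeta(2),\zeta(4),\ldots,\zeta(\ell-3)$ and one number of weight $\ell$.
\end{enumerate}
His vanishing theorem \cite[Theorem 11.2]{Br} explains (1) for Ap\'ery's linear forms, where $n=5,6$. For larger $n$ the integrands have too many poles for it to apply, and he asks for a generalisation which covers them. We give one, and prove (1), (2) and (3) in full. For the last two we need control of the intermediate weights, which we obtain from a formula valid in every weight.

\subsection{Cellular integrals}
Put $V=\{1,\ldots,n\}$ and $X=\overline{\Mod}_{0,n}$. The irreducible boundary divisors $D_S=D_{S^c}$ of $X$ are indexed by subsets $S\subset V$ with $2\leq|S|\leq n-2$. For boundary divisors $A,B$ without common components, let
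$$m(A,B)=H^{\ell}(X\setminus A,\,B\setminus A)$$
be the mixed Tate motive over $\Z$ of Goncharov and Manin \cite{GM}.

We regard a dihedral structure $\delta$ as a graph on $V$ which is an $n$-cycle. Write $\Gamma[S]$ for the subgraph of a graph $\Gamma$ induced on $S$, and $c_\delta(S)$ for the number of components of $\delta[S]$. A \emph{$\delta$-interval} is a set $S$ with $2\leq |S|\leq n-2$ and $c_\delta(S)=1$. The \emph{cellular divisor} $A_\delta$ is the union of the corresponding $D_S$. It is the Zariski closure of the boundary of a cell $\Cell_\delta\subset\Mod_{0,n}(\R)$. It is also the polar divisor of the $\ell$-form $\omega_\delta$ obtained from $dz_1\cdots dz_n/\prod_{ij\in\delta}(z_i-z_j)$ on dividing by the volume form of $\mathrm{PGL}_2$.

For a graph $\Gamma$ on $V$, let $\Lambda_\Gamma$ be the lattice of integer functions $u$ on its edges such that $\sum_ju_{ij}=0$ at every vertex $i$. Put
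$$g_u=\prod_{ij\in\Gamma,\ i<j}(z_i-z_j)^{u_{ij}}\in\mathcal O(\Mod_{0,n})^\times,\qquad u_S=\sum_{ij\in\Gamma[S]}u_{ij}.$$
A configuration $(\delta,\delta')$ is \emph{convergent} if $\delta$ and $\delta'$ have no common interval. Its \emph{generalised cellular integrals} are the convergent integrals among
$$\int_{\Cell_\delta}g_u\,\omega_{\delta'},\qquad u\in\Lambda_{\delta\cup\delta'}.$$
Let $u^0$ be $1$ on $\delta$ and $-1$ on $\delta'$. The basic cellular integrals are those with $u=Nu^0$, $N\geq0$. Since $\omega_{\delta'}=\pm g_{u^0}\omega_\delta$, we may equally write all the integrands as $g_u\omega_\delta$. We denote by $I^\mm(\omega)$ the motivic version of $\int_{\Cell_\delta}\omega$.

\subsection{Vanishing in sub-maximal weight}
Following \cite[Remark 5.3]{Br}, call a boundary divisor $A$ \emph{weakly cellular} for $\delta'$ if it is the union of $A_{\delta'}$ and of any set of divisors $D_S$ with $|S|,|S^c|\geq3$.

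\begin{thm}\label{thmWeak}
Let $A$ be weakly cellular for $\delta'$. If $n=6$, assume that $A$ does not contain the divisor $D_S$ with $c_{\delta'}(S)=3$. Then for every boundary divisor $B$ having no component in common with $A$,
$$\gr^W_{2\ell}\,m(A,B)\cong\Q(-\ell)\qquad\text{and}\qquad\gr^W_{2\ell-2}\,m(A,B)=0.$$
Dually, $\gr^W_0m(B,A)\cong\Q(0)$ and $\gr^W_2m(B,A)=0$.
\end{thm}

Brown's theorem is the case where both $A$ and $B$ are cellular. The exception for $n=6$ is necessary (Remark \ref{remSharp}), but does not affect convergent integrals.

\begin{cor}\label{corWeak}
Let $(\delta,\delta')$ be convergent. Let $\omega\in\Omega^\ell(\Mod_{0,n};\Q)$ converge on $\Cell_\delta$ and have no pole along $D_{\{i,j\}}$ for $ij\notin\delta'$. Then, for some $Q\in\Q$,
$$I^\mm(\omega)=Q\,I^\mm(\omega_{\delta'})+(\text{motivic multiple zeta values of weight}\leq\ell-2),$$
where $I^\mm(\omega_{\delta'})$ is homogeneous of weight $\ell$. This applies to every generalised cellular integral, and in that case $Q\in\Z$.
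\end{cor}

\subsection{A formula for all weights}
Call $S\subset V$ \emph{light} if $|S|<n/2$, or if $|S|=n/2$ and $n\notin S$. Exactly one of $S,S^c$ is light. A \emph{block} of a graph $\Gamma$ on $V$ is a light set $S$ such that $\Gamma[S]$ is a single edge or is $2$-connected. (Blocks are not required to be maximal.) A pair $(\Gamma,t)$ with $t\in\Lambda_\Gamma$ is \emph{admissible} if $\Gamma$ is connected, its independent sets are light, and $t_S\neq0$ for every block $S$.

Given such a pair, define polynomials $e(T)\in\Z[q]$ for non-empty light sets $T$. Put $e(T)=1$ if $T$ is independent, and $e(T)=0$ if $T$ is not independent and $t_T\geq0$. If $t_T<0$, put
\begin{equation}\label{erec}
e(T)=-\sum_{\lambda}(q-1)(q-2)\cdots(q-|\lambda|+1)\prod_{R\in\lambda}e(R),
\end{equation}
where $\lambda$ runs over the partitions of $T$ into $|\lambda|\geq2$ parts. Finally let
\begin{equation}\label{hdef}
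h(q)=(-1)^\ell\sum_\lambda(q-2)(q-3)\cdots(q-|\lambda|+2)\prod_{T\in\lambda}e(T),
\end{equation}
where $\lambda$ runs over the partitions of $V$ into light sets. These have at least three parts, and the first product is empty when there are exactly three.

Call $\Gamma$ \emph{triangulated} if its vertices can be ordered so that the first three form a triangle and each later one is adjacent to two vertices of a triangle formed by earlier ones.

\begin{thm}\label{thmAll}
To each admissible pair there is attached a motive $M=M(\Gamma,t)$ in $\MT(\Z)$ with the following properties.
\begin{enumerate}
\item[(i)] One has $\sum_k\dim(\gr^W_{2k}M)\,q^k=h(q)$ and $M(\Gamma,-t)\cong M^\vee(-\ell)$. The rank of $M$ is $\frac12|\chi_\Gamma'(2)|$, where $\chi_\Gamma$ is the chromatic polynomial.
\item[(ii)] Suppose that $\delta\subset\Gamma$ and that $t_S>0$ for all $\delta$-intervals $S$. Let $u\in\Lambda_\Gamma$ be such that $g_u\omega_\delta$ has no pole along $D_S$ for any block $S$ with $t_S>0$. Then $g_u\omega_\delta$ converges on $\Cell_\delta$, and $I^\mm(g_u\omega_\delta)$ is a motivic period of $M$. It has no term of weight $k$ if the coefficient of $q^k$ in $h$ is zero.
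\item[(iii)] If, in the situation of \textup{(ii)}, $\Gamma$ is triangulated, then the forms $g_u\omega_\delta$ considered there span $M_{dR}$.
\end{enumerate}
Every convergent integral $\int_{\Cell_\delta}g_u\omega_\delta$, and in particular every generalised cellular integral, is covered by \textup{(ii)} for an admissible pair with $\Gamma$ triangulated.
\end{thm}

\subsection{Linear forms in zeta values}
Let $\pi^m_{\rm odd}$ (for $n=2m$) and $\pi^m_{\rm even}$ (for $n=2m+1$) be the configurations of \cite[\S7]{Br}, which are recalled in \S\ref{sectZeta}. The dual of $(\delta,\delta')$ is $(\delta',\delta)$.

\begin{thm}\label{thmZeta}
For each configuration below, all generalised cellular integrals are periods of one motive $M$, and their integrands span $M_{dR}$.
\begin{enumerate}
\item[(i)] For $\pi^m_{\rm odd}$ one has $\gr^WM\cong\Q(0)\oplus\Q(-3)\oplus\Q(-5)\oplus\cdots\oplus\Q(-\ell)$. The $\Q$-span of the integrals equals that of $1,\zeta(3),\zeta(5),\ldots,\zeta(\ell)$.
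\item[(ii)] For $\pi^m_{\rm even}$ one has $M\cong\Q(0)\oplus\Q(-2)\oplus\cdots\oplus\Q(-\ell)$. The $\Q$-span of the integrals equals that of $1,\zeta(2),\zeta(4),\ldots,\zeta(\ell)$.
\item[(iii)] For the dual of $\pi^m_{\rm odd}$ one has $\gr^WM\cong\Q(-\ell)\oplus\bigoplus_{j=0}^{m-3}\Q(-2j)$. There are $\gamma_j\in\Q$, independent of the parameters, such that every integral has the form
$$\sum_{j=0}^{m-3}\gamma_j\,\pi^{2j}\big(Q\,\zeta(\ell-2j)-P_j\big),\qquad Q\in\Z,\quad P_j\in\Q.$$
\end{enumerate}
\end{thm}

\subsection{Contents}
Section \ref{sectMod} collects the facts about moduli spaces and motives that we use. Theorem \ref{thmWeak} is proved in \S\ref{sectWeak}, by comparing the complement of the largest weakly cellular divisor with a torus. In \S\ref{sectGraph} we construct $M(\Gamma,t)$ as the only non-zero cohomology group of a pair, so that its weights can be read from an Euler characteristic. Section \ref{sectZeta} treats the three families.

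\subsection{Outlook and related work}
The integrals in Theorem \ref{thmZeta}(iii) for $m=4$ were studied by Brown and Zudilin \cite{BZ}, who found the decomposition above by other means. They predicted a motive with graded pieces $\Q(0),\Q(-2),\Q(-5)$, and asked for general tools to determine the middle weights \cite[\S4]{BZ}. In (i) and (ii), the parity of the zeta values was known for those integrals which have been identified with very-well-poised series \cite{BR,Zu,Fi}. The motive in (i) has the same period matrix as Dupont's odd zeta motive \cite{Du2}, which is constructed differently. McCarthy, Osburn and Straub \cite{MOS} computed the leading coefficients $Q$ for many configurations, and Tosi \cite{To} evaluated another sequence of integrals and studied its weights.

Dupont \cite{Du1} computes the graded pieces of the motives of exact bi-arrangements by combinatorial complexes. The open varieties of \S\ref{sectGraph} and their Euler characteristics appear in \cite{BBFSZ,Ya}; the expression $\frac12\chi'_\Gamma(2)$ is in \cite{Ya}. Proposition \ref{propMiddle} is a variant of known vanishing theorems for Mellin transforms \cite{GL}. Its proof uses a degeneration to critical points which is taken from the theory of twisted cohomology; see \cite{MT}.

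Theorem \ref{thmAll} has two limitations. When edges have to be added to $\delta\cup\delta'$ to reach an admissible pair, the motive may be larger than the one generated by the cellular forms. Also, a non-zero coefficient of $h$ does not by itself force that weight to occur in the integrals. We do not determine the constants $\gamma_j$, and we prove no new irrationality statement.

\section{Moduli spaces and their motives}\label{sectMod}

\subsection{Orders of vanishing}
In our notation, the formulas of \cite[\S3.4]{Br} read
\begin{equation}\label{orders}
\ord_{D_S}\,g_u=u_S=u_{S^c},\qquad\ord_{D_S}\,\omega_\delta=c_\delta(S)-2=c_\delta(S^c)-2.
\end{equation}
A form converges on $\Cell_\delta$ if and only if it has no pole along a component of $A_\delta$. Hence $g_u\omega_\delta$ converges if and only if $u_S>0$ for all $\delta$-intervals $S$.

\subsection{A smaller compactification}
The \emph{clusters} of a point $z\in(\Pro^1)^V$ are the non-empty fibres of $i\mapsto z_i$. Let $Z$ be the quotient by $\mathrm{PGL}_2$ of the set of points whose clusters are all light. It is the geometric invariant theory quotient for the weights $(1,\ldots,1,1+\varepsilon)$, and is smooth and projective. It is stratified by the loci $Z_\lambda\cong\Mod_{0,|\lambda|}$ on which the clusters form a given partition $\lambda$.

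For light $S$ with $|S|\geq2$, let $\Delta_S\subset Z$ be the locus where the points of $S$ coincide. Blowing up the strict transforms of all the $\Delta_S$, in order of increasing dimension, gives $X$, and the divisor arising from $\Delta_S$ is $D_S$ \cite{Hu,Ha}.

\subsection{Motives}\label{sectMot}
We use the following facts about the category $\MT(\Z)$.
\begin{enumerate}
\item[(a)] Poincar\'e--Verdier duality gives $m(B,A)\cong m(A,B)^\vee(-\ell)$.
\item[(b)] The de Rham realisation is graded, with part $F^k\cap W_{2k}\cong\gr^W_{2k}$ in degree $k$. Let $\omega$ be regular on $X\setminus A$, where $A$ shares no component with $A_\delta$. Then $I^\mm(\omega)=[m(A,A_\delta),[\omega],[\Cell_\delta]]^\mm$ is a linear combination of motivic multiple zeta values. Its part of weight $k$ is the motivic period of the degree $k$ part of $[\omega]$ \cite[Theorem 8.1 and its proof]{Br}.
\item[(c)] The functor to systems of Betti and de Rham realisations, with their mixed Hodge structure, is fully faithful. Its image is stable under subobjects \cite[Proposition 2.14]{DG}.
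\item[(d)] The group $\mathrm{Ext}^1(\Q(-k),\Q(0))$ is zero unless $k\geq3$ is odd. In that case it has dimension one, and the periods of a de Rham class of degree $k$ in an extension lie in $\Q\zeta(k)+\Q(2\pi i)^k$; see \cite{DG} or \cite[\S2]{Du2}.
\end{enumerate}

\section{Weakly cellular divisors}\label{sectWeak}

In this section we label the points so that $\delta'=(1,2,\ldots,n)$, and write $c=c_{\delta'}$.

\subsection{Cohomology computations}
For a smooth variety $U$ the weights of $H^k(U)$ are at most $2k$. Put
$$L_0^k(U)=\gr^W_{2k}H^k(U),\qquad L_1^k(U)=\gr^W_{2k-2}H^k(U).$$
The groups $L_0^\bullet$ satisfy the K\"unneth formula. We omit Tate twists.

\begin{lem}\label{lemGysin}
Let $U'\subset U$ be smooth and closed, of pure codimension $d\geq1$.
\begin{enumerate}
\item[(a)] The map $L_0^k(U)\to L_0^k(U\setminus U')$ is injective, and bijective if $d\geq2$.
\item[(b)] If $d=1$, the sequence $L_0^{k-1}(U\setminus U')\xrightarrow{\mathrm{Res}}L_0^{k-2}(U')\to L_1^k(U)\to L_1^k(U\setminus U')$ is exact.
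\item[(c)] If $d=2$, the sequence $L_1^k(U)\to L_1^k(U\setminus U')\to L_0^{k-3}(U')$ is exact.
\item[(d)] If $d\geq3$, then $L_1^k(U)\cong L_1^k(U\setminus U')$.
\end{enumerate}
Parts \textup{(a)} and \textup{(d)} hold for any closed subset of codimension at least $d$.
\end{lem}

\begin{proof}
Take graded pieces in the long exact Gysin sequence
$$H^{k-2d}(U')(-d)\to H^k(U)\to H^k(U\setminus U')\to H^{k+1-2d}(U')(-d).$$
The outer terms have weights at most $2k-2d$ and $2k+2-2d$. A singular subset can be removed one smooth stratum at a time.
\end{proof}

For $S\subsetneq V$ with $|S|\geq2$, let $R_S$ be the complement in $\Pro(\A^S/\A^1)$ of the hyperplanes $z_i=z_j$, $ij\in\delta'[S]$. Here $\A^1$ acts by translation. The graph $\delta'[S]$ is a forest with $|S|-c(S)$ edges. So $R_S$ is a projective space if there are no edges, and otherwise
$$R_S\cong\Gm^{|S|-c(S)-1}\times\A^{c(S)-1}.$$
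Let $R_S^\circ\subset R_S$ be the open set where no three points coincide. Its complement has codimension at least two, whence
\begin{equation}\label{logbound}
L_0^k(R_S^\circ)=0\qquad\text{for }k>\max(|S|-c(S)-1,\,0).
\end{equation}

\begin{lem}\label{lemDiv}
Let $A$ be weakly cellular and $D_S\not\subset A$. Then $L_0^{\ell-1}(D_S\setminus A)=0$. If $|S|,|S^c|\geq3$, then also $L_0^{\ell-2}(D_S\setminus A)=0$.
\end{lem}

\begin{proof}
Placing the node $x$ at infinity identifies $R^\circ_S\times R^\circ_{S^c}$ with an open subset of $D_S=\overline\Mod_{0,S\cup x}\times\overline\Mod_{0,S^c\cup x}$. The only other boundary divisors which meet it are the $D_{\{i,j\}}$ with $ij\notin\delta'$, so it is disjoint from $A$. We have $c(S)=c(S^c)\geq2$. The bound in \eqref{logbound} is therefore at most $|S|-3$ if $|S|\geq3$, and equals $|S|-2$ if $|S|=2$. The bounds for $S$ and $S^c$ add up to at most $\ell-2$, and to at most $\ell-3$ if $|S|,|S^c|\geq3$. Conclude by the K\"unneth formula and Lemma \ref{lemGysin}(a).
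\end{proof}

Let $Z_1\subset Z$ be the open set where $\delta'$-neighbours are distinct and the cluster of $n$ has at most two elements. Let $Z_0\subset Z_1$ be the part where this cluster is $\{n\}$. With $z_n=\infty$, we see that $Z_0=R_{V\setminus n}$ is the torus $\Gm^\ell$ with coordinates
$$x_j=y_j/y_{j-1}\quad(2\leq j\leq n-2),\qquad\text{where }y_j=z_{j+1}-z_j,$$
and that $\omega_{\delta'}=\pm\bigwedge_jd\log x_j$.

\begin{lem}\label{lemTorus}
One has $L_1^\ell(Z_1)=0$ and $\dim L_0^\ell(Z_1)\leq1$.
\end{lem}

\begin{proof}
The second claim follows from Lemma \ref{lemGysin}(a). The complement of $Z_0$ in $Z_1$ is the disjoint union of the divisors
$$H_i=\{z_i=z_n\}\cong R_{V\setminus\{i,n\}}\cong\Gm^{\ell-2}\times\A^1,\qquad2\leq i\leq n-2.$$
Along $H_i$ the point $z_i$ goes to infinity. So $x_i$ restricts to $-1$, while $x_{i-1}$ has a simple pole and $x_{i+1}$ a simple zero, when they are defined. The other $x_j$ are units along $H_i$. Together with $x_{i-1}x_{i+1}$, when both factors are defined, they are coordinates on the factor $\Gm^{\ell-2}$.

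Put $\eta_j=\bigwedge_{k\neq j}d\log x_k$. If $j\neq i$, then $\eta_j$ contains the factor $d\log x_i$, which restricts to zero on $H_i$, so $\mathrm{Res}_{H_i}\eta_j=0$. On the other hand $\mathrm{Res}_{H_i}\eta_i$ is, up to sign, the invariant volume form of $\Gm^{\ell-2}$. Thus the residue map $L_0^{\ell-1}(Z_0)\to\bigoplus_iL_0^{\ell-2}(H_i)$ is onto. By Lemma \ref{lemGysin}(b), $L_1^\ell(Z_1)$ injects into $L_1^\ell(\Gm^\ell)=0$.
\end{proof}

\begin{prop}\label{propAbs}
Let $A$ be as in Theorem \ref{thmWeak}. Then $L_1^\ell(X\setminus A)=0$, and the class of $\omega_{\delta'}$ is a basis of $L_0^\ell(X\setminus A)$.
\end{prop}

\begin{proof}
The form $\omega_{\delta'}$ is regular on $X\setminus A$, and its class in $L_0^\ell(Z_0)\subset L_0^\ell(\Mod_{0,n})$ is non-zero. So we must prove that $L_1^\ell=0$ and $\dim L_0^\ell\leq1$. If we add to $A$ a divisor $D_S$ with $|S|,|S^c|\geq3$, restriction is injective on both groups, by Lemmas \ref{lemGysin}(a),(b) and \ref{lemDiv}. We may therefore take $A$ as large as the hypotheses allow.

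If $n=5$, then $X\setminus A=Z_1$. If $n=6$, then $X\setminus A$ is the blow-up of $Z_1$ along $\Delta_{\{1,3,5\}}\cong\Pro^1$, which has the same $H^3$ as $Z_1$. In both cases Lemma \ref{lemTorus} applies.

Let $n\geq7$. Then $X\setminus A$ is the part of $Z_1$ where all clusters have at most two elements. Its complement has codimension two, so $\dim L_0^\ell\leq1$. To treat $L_1^\ell$, first remove from $Z_1$ the points having a cluster of size at least four, or two clusters of size three. They form a closed set of codimension at least three, so $L_1^\ell$ remains zero. What is left to remove is a disjoint union of smooth closed subvarieties of codimension two, one for each triple $T\not\ni n$ with $c(T)=3$. Placing the cluster $T$ at infinity identifies such a subvariety with $R^\circ_{T^c}$. Since $|T^c|=\ell\geq4$ and $c(T^c)=3$, we have $L_0^{\ell-3}(R^\circ_{T^c})=0$ by \eqref{logbound}. Lemma \ref{lemGysin}(c) finishes the proof.
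\end{proof}

\subsection{Proof of Theorem \ref{thmWeak}}
Let $B_I$ denote the intersections of the components $B_i$ of $B$. In the spectral sequence
$$E_1^{a,b}=\bigoplus_{|I|=a}H^b(B_I\setminus A)\ \Longrightarrow\ H^{a+b}(X\setminus A,B\setminus A),$$
the term $E_1^{a,\ell-a}$ has weights at most $2\ell-2a$. The only contributions to $\gr^W_{2\ell-2}m(A,B)$ are thus $L_1^\ell(X\setminus A)$ and the groups $L_0^{\ell-1}(B_i\setminus A)$. They vanish by Proposition \ref{propAbs} and Lemma \ref{lemDiv}. Likewise $\gr^W_{2\ell}m(A,B)$ injects into $L_0^\ell(X\setminus A)$. The injection is onto because $\omega_{\delta'}$, being of top degree, defines a relative class. The last assertion follows by duality. \qed

\subsection{Proof of Corollary \ref{corWeak}}
Let $A$ be the union of $A_{\delta'}$ and the polar locus of $\omega$. It is weakly cellular and shares no component with $A_\delta$. If $n=6$, only three edges outside $\delta'$ join $\{1,3,5\}$ to $\{2,4,6\}$, so the cycle $\delta$ uses exactly two of them. Hence $D_{\{1,3,5\}}$ lies in $A_\delta$ and not in $A$.

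Theorem \ref{thmWeak} therefore applies to $m(A,A_\delta)$. The logarithmic form $\omega_{\delta'}$ lies in $F^\ell$ and spans the part of degree $\ell$, and there is nothing in degree $\ell-1$. The first claim follows from \S\ref{sectMot}(b).

Let $\omega=g_u\omega_{\delta'}$ be a convergent generalised cellular form and $ij\notin\delta'$. By \eqref{orders}, its order along $D_{\{i,j\}}$ is $0$ if $ij\notin\delta$. If $ij\in\delta$, the order is $u_{ij}$, which is non-negative by convergence. So the first claim applies, and $g_u$ is a Laurent polynomial in the $x_j$ with integer coefficients. If $Q_0$ is its constant term, then $\omega-Q_0\omega_{\delta'}$ is exact on $\Mod_{0,n}$. Hence $Q=Q_0$. \qed

\begin{rem}\label{remSharp}
For $n=6$ the Gysin sequence gives $H^4(Z_1)=0$, so $H^3(Z_1\setminus\Delta_{\{1,3,5\}})$ maps onto $\Q(-2)$. Thus Theorem \ref{thmWeak} would fail for the largest weakly cellular $A$ and $B=\emptyset$.
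\end{rem}

\section{Motives attached to graphs}\label{sectGraph}

Fix an admissible pair $(\Gamma,t)$.

\subsection{Definition}\label{sectWonder}
Let $Y=Z\setminus\bigcup_{ij\in\Gamma}\Delta_{\{i,j\}}$. The set of $z\in(\Pro^1)^V$ with $z_i\neq z_j$ for all $ij\in\Gamma$ is the complement of an ample divisor, so it is affine. Its clusters are independent, hence light. Thus $Y$ is the quotient of this set by $\mathrm{PGL}_2$, and is smooth and affine.

For a light set $T$, the \emph{maximal blocks of $T$} are the maximal elements among the blocks contained in $T$. They partition the edges of $\Gamma[T]$, and every block in $T$ lies in exactly one of them. If $\Gamma[T]$ has $b$ components, then
\begin{equation}\label{blockdec}
t_T=\sum_St_S\qquad\text{and}\qquad\A^T\cong\A^b\times\prod_S\A^S/\A^1,
\end{equation}
where $S$ runs over the maximal blocks of $T$. Zariski locally along $Z_\lambda$, the space $Z$ with its diagonals is isomorphic to an open subset of $Z_\lambda\times\prod_{T\in\lambda}\A^T/\A^1$: take as coordinates the position of one point in each part, and the differences within the parts.

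It follows that the $\Delta_S$, for $S$ a block, form a building set in the sense of \cite{DP,Li}. Let $\Yb\to Z$ be their iterated blow-up, in order of increasing dimension. By \cite[Theorems 1.2 and 1.3]{Li}, $\Yb$ is smooth, $\Yb\setminus Y$ is a simple normal crossing divisor with one component $E_S$ for each block, and $\Yb$ is the blow-up of the product of the ideals of the centres. The same description of $X$ yields a birational morphism $p\colon X\to\Yb$.

Let $\widetilde\A^T\to\A^T$ be the analogous blow-up along the blocks in $T$. It is a product as in \eqref{blockdec}. The factor belonging to $S$ is obtained by blowing up the origin of $\A^S/\A^1$ and then strict transforms of linear subspaces. Consequently:
\begin{itemize}
\item[$(*)$] this factor is the total space of a line bundle, $E_S$ is its zero section, and its other boundary divisors are unions of fibres.
\end{itemize}

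\begin{lem}\label{lemPull}
Let $T$ be light with $|T|\geq2$, and $S$ a block. Then $D_T\subset p^{-1}(E_S)$ if and only if $S$ is a maximal block of $T$. Moreover $p$ maps $D_S$ birationally onto $E_S$.
\end{lem}

\begin{proof}
A general point of $D_T$ is the limit along a general line through a general point of $\Delta_T$. In each factor of $\widetilde\A^T$ this line lifts to a general fibre of the line bundle $(*)$. Its limit lies on the zero section and on no other boundary divisor of that factor. Finally, $D_S$ and $E_S$ define the same valuation, namely the order of vanishing along $\Delta_S$.
\end{proof}

From now on put
$$A=\bigcup_{t_S<0}E_S,\qquad B=\bigcup_{t_S>0}E_S,\qquad M(\Gamma,t)=H^\ell(\Yb\setminus A,\,B\setminus A).$$
As $p$ is a proper birational map of smooth varieties, $\Q\to Rp_*\Q$ is split injective. By the projection formula, $p^*$ embeds the realisations of $M(\Gamma,t)$ into those of the moduli space motive $H^\ell(X\setminus p^{-1}A,\,p^{-1}B\setminus p^{-1}A)$. So $M(\Gamma,t)$ is an object of $\MT(\Z)$, by \S\ref{sectMot}(c). Changing the sign of $t$ exchanges $A$ and $B$, and Poincar\'e--Verdier duality gives $M(\Gamma,-t)\cong M(\Gamma,t)^\vee(-\ell)$.

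\subsection{Concentration in the middle degree}
The function $g=g_t$ is invertible on $Y$. By \eqref{orders} it has a pole along each component of $A$ and a zero along each component of $B$. Let $C\subset Y$ be the zero scheme of $d\log g$.

\begin{prop}\label{propMiddle}
The scheme $C$ is finite, and $H^k(\Yb\setminus A,B\setminus A)=0$ for $k\neq\ell$. If $\omega_1,\ldots,\omega_r\in\Omega^\ell(Y)$ give a basis of $H^0(\Omega^\ell_Y\otimes\mathcal O_C)$, then $g^N\omega_1,\ldots,g^N\omega_r$ is a basis of $M(\Gamma,t)_{dR}$ for all large $N$.
\end{prop}

\begin{proof}
Let $D=A\cup B$. The section $d\log g$ of $\Omega^1_{\Yb}(\log D)$ has constant non-zero residue on each component of $D$, so it has no zero on $D$. Hence $C$ is both projective and affine, and is finite.

Choose $a\geq0$ so that the $\omega_i$ are sections of $\Omega^\ell(\log D)(aD)$, and consider the complex of sheaves of $\Q[s]$-modules
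$$K=\big(\Omega^\bullet_{\Yb}(\log D)(aD)[s],\ s\,d+d\log g\wedge\big).$$
Its hypercohomology groups $\mathcal H^k$ are finitely generated over $\Q[s]$, because $\Yb$ is projective. For $b\in\Q$, let $K_b$ be the specialisation at $s=b$. There are exact sequences
\begin{equation}\label{uct}
0\to\mathcal H^k/(s-b)\to\mathbb H^k(K_b)\to\ker\big(s-b\mid\mathcal H^{k+1}\big)\to0.
\end{equation}
Now $K_0$ is a twist of the Koszul complex of a section, with finite zero scheme, of a bundle of rank $\ell$. It is therefore quasi-isomorphic to $\Omega^\ell_Y\otimes\mathcal O_C$ placed in degree $\ell$. By \eqref{uct}, $\mathcal H^k/s=0$ for $k\neq\ell$, the module $\mathcal H^\ell$ has no $s$-torsion, and the $\omega_i$ form a basis of $\mathcal H^\ell/s$. On a Zariski neighbourhood of $s=0$, then, $\mathcal H^k$ vanishes for $k\neq\ell$ and $\mathcal H^\ell$ is free on the $\omega_i$. So for large $N$ the hypercohomology of $K_{1/N}$ is concentrated in degree $\ell$, with basis $\omega_i$.

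Multiplication by $g^N$ identifies $K_{1/N}$, up to rescaling the differential, with
$$\big(\Omega^\bullet_{\Yb}(\log D)(D'),\,d\big),\qquad D'=aD-N\,\mathrm{div}(g).$$
For $N>a$, the multiplicities of $D'$ are $\geq0$ along $A$ and $\leq-1$ along $B$. Any such complex computes $H^\bullet_{dR}(\Yb\setminus A,B\setminus A)$. Indeed, this is standard for $D'=-B$, and the inclusion which raises one multiplicity from $j-1$ to $j\neq0$ is a quasi-isomorphism \cite[\S2]{EV}.
\end{proof}

\subsection{Proof of Theorem \ref{thmAll}}
(i) Let $[U]$ denote the compactly supported Hodge--Deligne polynomial of a variety $U$, and put $q=[\A^1]$. For a constructible function $w$ on $U$, write $\int_Uw=\sum_yy\,[w^{-1}(y)]$. Define $w$ on $\Yb$ to be zero on $B$, and $(1-q)^a$ at a point outside $B$ which lies on exactly $a$ components of $A$. Proposition \ref{propMiddle}, with the spectral sequence of relative cohomology and the Gysin spectral sequence, gives
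\begin{equation}\label{euler}
(-1)^\ell\sum_k\dim(\gr^W_{2k}M)\,q^k=\sum_{I,J}(-q)^{|I|}(-1)^{|J|}[A_I\cap B_J]=\int_{\Yb}w.
\end{equation}
Here $I$ and $J$ run over sets of components of $A$ and of $B$.

Define $w$ on $\widetilde\A^T$ by the same rule. Let $\Phi_T\subset\widetilde\A^T$ be the fibre over the origin, and $\epsilon(T)=\int_{\Phi_T}w$. Over the stratum with cluster partition $\lambda$, each of the maps $\Yb\to Z$ and $\widetilde\A^T\to\A^T$ is a Zariski locally trivial fibration with fibre $\prod_{R\in\lambda}\Phi_R$, and $w$ is the product of the functions on the factors. Since $[Z_\lambda]=(q-2)\cdots(q-|\lambda|+2)$, formula \eqref{hdef} will follow once we show that $\epsilon=e$.

If $T$ is independent, then $\Phi_T$ is a point and $\epsilon(T)=1$. Otherwise $t_T$ is a non-empty sum of non-zero numbers $t_S$, by \eqref{blockdec}. If $t_T\geq0$, some maximal block $S$ of $T$ has $t_S>0$. Then $\Phi_T\subset E_S$ and $\epsilon(T)=0$. If $t_T<0$, some maximal block has $t_S<0$. The integral of $w$ over each fibre of the corresponding line bundle $(*)$ is a multiple of $[\Gm]+(1-q)=0$. Therefore
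$$0=\int_{\widetilde\A^T}w=\sum_\lambda q(q-1)\cdots(q-|\lambda|+1)\prod_{R\in\lambda}\epsilon(R),$$
where $\lambda$ runs over all partitions of $T$. Division by $q$ gives the recursion \eqref{erec}.

At $q=1$, the right-hand side of \eqref{euler} is the Euler characteristic of $Y$. Summing $[Z_\lambda]$ over partitions into independent sets gives $[Y]=\chi_\Gamma(q+1)/(q^3-q)$, whose value at $q=1$ is $\frac12\chi'_\Gamma(2)$. The duality was proved in \S\ref{sectWonder}.

(ii) The complement of $\Mod_{0,n}$ in $Y$ is covered by the divisors $\Delta_{\{i,j\}}$ with $ij\notin\Gamma$. By \eqref{orders}, $\omega_\delta$ is regular and nowhere zero on $Y$. The hypothesis on $u$ thus says that $g_u\omega_\delta$ is regular on $\Yb\setminus A$, and so defines a class in $M_{dR}$.

Let $T$ be a light $\delta$-interval. A path in $\Gamma[T]$ between two vertices of a maximal block stays in that block. Applying this to subpaths of $\delta[T]$, we see that every maximal block $S$ of $T$ is a $\delta$-interval, so $t_S>0$. By Lemma \ref{lemPull}, $D_T$ is a component of $p^{-1}B$ and not of $p^{-1}A$. Hence $g_u\omega_\delta$ converges on $\Cell_\delta$, and there is a morphism $p^*\colon M\to m(p^{-1}A,A_\delta)$ which preserves its class. Now apply \S\ref{sectMot}(b).

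(iii) If a vertex $v$ is adjacent to the vertices $a,b$ of an earlier triangle $abc$, the cross-ratio
$$\frac{(z_a-z_c)(z_b-z_v)}{(z_b-z_c)(z_a-z_v)}$$
is of the form $\pm g_u$ with $u\in\Lambda_\Gamma$. It determines $z_v$ from $z_a,z_b,z_c$. We obtain in this way an injective morphism $Y\to\Gm^\ell$, which must be an open immersion. So the $g_u$ span the coordinate ring of the finite scheme $C$, and we may take $\omega_i=g_{u_i}\omega_\delta$ in Proposition \ref{propMiddle}. For large $N$, the forms $\pm g_{Nt+u_i}\omega_\delta$ are a basis of $M_{dR}$ and satisfy the hypothesis of (ii).

It remains to prove the last assertion. Let $g_u\omega_\delta$ converge, and let $\Gamma$ consist of $\delta$, the support of $u$, and all edges at the vertex $n$. Its independent sets are light, and it is triangulated: start from $n$ and follow $\delta$. Restriction identifies $\Lambda_\Gamma$ with the functions of sum zero on the edges of $\Gamma[V\setminus n]$.

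Let $S$ be a block, and let $S'$ be whichever of $S,S^c$ does not contain $n$. Then $S'$ contains an edge, since it is a block or is not light. It does not contain all edges of $\Gamma[V\setminus n]$, since $|S'|\leq n-2$. So the linear form $t\mapsto t_S=t_{S'}$ is non-zero on $\Lambda_\Gamma$. Choose $t'$ at which none of these forms vanishes, and put $t=Nu+t'$ with $N$ large. Then $(\Gamma,t)$ is admissible, and $t$ is positive on $\delta$-intervals because $u$ is. If $t_S>0$, then $u_S\geq0$, and $u_S\geq1$ when $c_\delta(S)=1$. By \eqref{orders}, $g_u\omega_\delta$ has no pole along $D_S$. \qed

\subsection{Configurations with a single motive}
The sign pattern of $t$ may have to vary with the parameters. In the following case it does not.

\begin{cor}\label{corSingle}
Let $(\delta,\delta')$ be convergent. Suppose that the independent sets of $\Gamma=\delta\cup\delta'$ are light, and that every block is an interval for $\delta$ or for $\delta'$. Then $(\Gamma,u^0)$ is admissible. All generalised cellular integrals of $(\delta,\delta')$ are periods of $M=M(\Gamma,u^0)$, and all those of $(\delta',\delta)$ are periods of $M^\vee(-\ell)$. If $\Gamma$ is triangulated, the integrands span the respective de Rham realisations.
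\end{cor}

\begin{proof}
We have $u^0_S=c_{\delta'}(S)-c_\delta(S)$, which is positive on $\delta$-intervals and negative on $\delta'$-intervals. So the hypothesis on $u$ in Theorem \ref{thmAll}(ii) is equivalent to convergence. For the dual configuration, replace $u^0$ by $-u^0$.
\end{proof}

\begin{example}
The corollary applies to the unique convergent configurations for $n=5$ and $n=6$. Put $y=1-q$. Then $e(\{i,j\})$ is $0$ on edges of $\delta$, is $y$ on edges of $\delta'$, and is $1$ on other pairs. For $n=5$,
$$h=(q-2)(q-3)+5y(q-2)+5y^2=1+q^2.$$
For $n=6$, the triples with $e\neq0$ are the three light $\delta'$-intervals of size three, with values $-qy,-qy,y^2$. Then
\begin{multline*}
-h=(q-2)(q-3)(q-4)+(3+6y)(q-2)(q-3)\\
+(3+6y+10y^2-2qy)(q-2)+1+2y^2+4y^3-4qy^2,
\end{multline*}
so $h=1+q^3$. These are the weights of Ap\'ery's linear forms.
\end{example}

\section{Linear forms in zeta values}\label{sectZeta}

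\subsection{The configurations}
Identify $V$ with $\Z/n\Z=\{0,1,\ldots,n-1\}$ and put
$$\beta_n=(0,2,4,\ldots,5,3,1),\qquad\alpha_n=(1,2,\ldots,n-2,0,n-1).$$
Here $\beta_n$ lists the even vertices in increasing order and then the odd ones in decreasing order. Giving the vertex $2j$ the label $j+1$, and $2j+1$ the label $n-j$, turns $\beta_n$ into the standard dihedral structure and $\alpha_n$ into $(n,2,n-1,3,\ldots,1,m+1)$, where $m=\lfloor n/2\rfloor$. So $(\beta_n,\alpha_n)$ is the convergent configuration $\pi^m_{\rm odd}$ or $\pi^m_{\rm even}$ of \cite[\S7]{Br}, according as $n$ is even or odd.

In the graph $\Gamma=\beta_n\cup\alpha_n$, each vertex $i$ is adjacent to $i\pm1$ and $i\pm2$. This graph is triangulated, and its independent sets have at most $n/3$ elements.

\begin{lem}
Every block of $\Gamma$ is an interval for $\alpha_n$ or for $\beta_n$.
\end{lem}

\begin{proof}
This is clear for edges, so let $S$ be a block with $|S|\geq3$. If $S^c$ contains no pair $\{i,i+1\}$, then, as $|S|\leq n/2$, the set $S$ consists of all even or of all odd vertices. It is a $\beta_n$-interval.

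Otherwise order $V\setminus\{i,i+1\}$ as $i+2,i+3,\ldots,i-1$. At most one edge of $\Gamma[S]$ passes over any vertex missing from $S$, so $2$-connectedness forces $S$ to be a set of consecutive residues. If $0$ and $n-1$ lie on the same side of $S\,|\,S^c$, then the other side is a run in $1,\ldots,n-2$, which is an $\alpha_n$-interval. If not, one side is $\{0,\ldots,k\}$, which is a $\beta_n$-interval.
\end{proof}

Corollary \ref{corSingle} therefore applies. Let $M=M(\Gamma,u^0)$. The components of $B$ are given by the blocks which are $\beta_n$-intervals, and those of $A$ by all other blocks. We find the weights of $M$ by computing its rank and then exhibiting enough classes.

\begin{lem}\label{lemRank}
The rank of $M$ is $\lfloor\ell/2\rfloor+1$.
\end{lem}

\begin{proof}
A proper colouring of $\Gamma$ with $x\geq3$ colours is a closed walk of length $n$ in the complete graph $K_x$ which never backtracks. So $\chi_\Gamma(x)=\mathrm{tr}\,J^n$, where $J$ is the non-backtracking operator on oriented edges. The Ihara--Bass formula \cite{Ba} reads
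$$\det(1-yJ)=(1-y^2)^{x(x-3)/2}\det\big(1-y\,\mathrm{Adj}+(x-2)y^2\big).$$
The adjacency matrix of $K_x$ has the simple eigenvalue $x-1$, and its other eigenvalues are $-1$. Thus, if $\mu_\pm$ are the roots of $\mu^2+\mu+x-2$, we have the polynomial identity
$$\chi_\Gamma(x)=\tfrac12x(x-3)\big(1+(-1)^n\big)+1+(x-2)^n+(x-1)(\mu_+^n+\mu_-^n).$$
At $x=2$ the roots are $0$ and $-1$, and the second has derivative $1$. So $\chi'_\Gamma(2)$ is $n-1$ for odd $n$ and $2-n$ for even $n$. Apply Theorem \ref{thmAll}(i).
\end{proof}

\subsection{Classes coming from faces}

\begin{prop}\label{propFaces}
Let $k=0$, or let $k=\ell-2j\geq2$ with $j\geq0$. There is a class $v_k\in M_{dR}$ of degree $k$ whose period over $\Cell_{\beta_n}$ is real and non-zero. These classes form a basis of $M_{dR}$.
\end{prop}

\begin{proof}
Let $E$ be a connected component of an intersection of $\ell-k$ components of $B$, and let $B_E$ be the trace on $E$ of the other components of $B$. The iterated coboundary
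$$H^k(E\setminus A,\,B_E\setminus A)\longrightarrow M$$
is a morphism of mixed Hodge structures, transpose to the iterated boundary of chains. Let $\eta$ be a $k$-form over $\Q$ on $E$, regular outside $A$ and with at most simple poles. Its class lies in $F^k\cap W_{2k}$, so its image $v_k$ has degree $k$. Up to sign, the period of $v_k$ is the integral of $\eta$ over the iterated boundary of $\Cell_{\beta_n}$ in $E$. We choose $E$ and $\eta$ as follows.

For $k=0$, consider the vertex $x=\bigcap_{i=1}^\ell D_{\{0,\ldots,i\}}$ of the closed cell in $X$. Each boundary divisor through $x$ comes from a block, so none is contracted by $p$. Hence $p$ is \'etale at $x$. Being birational with connected fibres, it is an isomorphism over a neighbourhood of $p(x)$. Take $E=\{p(x)\}$ and $\eta=1$. The period is $\pm1$.

For $k=\ell-2j\geq2$, put $n'=n-2j\geq5$. Let $\rho\colon V\to\{0,\ldots,n'-1\}$ send
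$$0\mapsto0,\qquad1,3,\ldots,2j+1\mapsto1,\qquad2,4,\ldots,2j+2\mapsto2,$$
and $i\mapsto i-2j$ for $i>2j+2$. It contracts the cycle $\beta_n$ onto $\beta_{n'}$, and maps the edges of $\alpha_n$ onto those of $\alpha_{n'}$. Let $\lambda$ be the partition into fibres of $\rho$. These fibres are light and induce paths in $\Gamma$. So $\Yb\to Z$ is an isomorphism near $Z_\lambda\cong\Mod_{0,n'}$, and this stratum is cut out there by the $2j$ components $z_i=z_{i+2}$ of $B$, for $1\leq i\leq2j$. Let $E$ be its closure in $\Yb$.

Near $Z_\lambda$, the cell $\Cell_{\beta_n}$ is one orthant in the normal coordinates $z_{i+2}-z_i$, lying over $\Cell_{\beta_{n'}}$. Its iterated boundary in $E$ is therefore $\pm\Cell_{\beta_{n'}}$. Take $\eta=\omega_{\alpha_{n'}}$. Its integral over this cell converges, and is non-zero because the integrand has constant sign. As a product of forms $d\log x_i$, it has at most simple poles on $E$. We must check that they lie in $A$.

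Embed $\overline\Mod_{0,n'}$ in $X$ by attaching, at the points $1$ and $2$, fixed stable curves marked by $\rho^{-1}(1)$ and $\rho^{-1}(2)$; nothing is attached if $j=0$. Then $p$ maps $\overline\Mod_{0,n'}$ birationally onto the smooth variety $E$. It suffices to show that every polar divisor $D_{T'}$ of $\eta$ on $\overline\Mod_{0,n'}$ lies in $p^{-1}A$. Here $T'$ is an $\alpha_{n'}$-interval, and $D_{T'}\subset D_T$ for $T=\rho^{-1}(T')$. Passing to complements if necessary, we may assume $T$ is light. The graph $\Gamma[T]$ is connected, since the fibres of $\rho$ are connected and the edges of $\alpha_{n'}$ lift. If all maximal blocks of $T$ were $\beta_n$-intervals, then $T$ would be one too, and $T'$ would be a $\beta_{n'}$-interval. This contradicts the convergence of $(\beta_{n'},\alpha_{n'})$. So some maximal block of $T$ gives a component of $A$, and $D_T\subset p^{-1}A$ by Lemma \ref{lemPull}.

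We have found $\lfloor\ell/2\rfloor+1$ non-zero classes of distinct degrees. By Lemma \ref{lemRank} they form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZeta}\textup{(i)} and \textup{(ii)}]
Proposition \ref{propFaces} gives the graded pieces of $M$. By Corollary \ref{corSingle} the integrands span $M_{dR}$, so the integrals have the same $\Q$-span as the periods of the $v_k$ over $\Cell_{\beta_n}$.

If $\ell$ is even, all degrees are even and $M$ splits, by \S\ref{sectMot}(d). The period of $v_k$ is then a non-zero rational multiple of $\pi^k$.

If $\ell$ is odd, then $M/\Q(0)$ splits for the same reason. So for each $k\geq3$ the classes $v_0,v_k$ span an extension of $\Q(-k)$ by $\Q(0)$. The period of $v_k$ lies in $\Q\zeta(k)+\Q(2\pi i)^k$ and is real and non-zero. It is thus a non-zero rational multiple of $\zeta(k)$.
\end{proof}

\subsection{The dual linear forms}

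\begin{proof}[Proof of Theorem \ref{thmZeta}\textup{(iii)}]
Let $\ell=2m-3$. By Corollary \ref{corSingle}, the integrals are periods of $M'=M^\vee(-\ell)$ and their integrands span $M'_{dR}$. This gives the graded pieces.

Let $k$ run over $3,5,\ldots,\ell$. After rescaling the basis of $M_{dR}$, the preceding proof provides a basis $\sigma_0=[\Cell_{\beta_n}],\sigma_3,\ldots,\sigma_\ell$ of $M_B^\vee$ whose only non-zero periods are
$$\sigma_0(v_0)=1,\qquad\sigma_0(v_k)=\zeta(k),\qquad\sigma_k(v_k)=(2\pi i)^k.$$
Invert and transpose this matrix, and multiply it by $(2\pi i)^\ell$. In the dual bases, indexed by degree, the only non-zero periods of $M'$ are
$$\sigma'_\ell(v'_\ell)=(2\pi i)^\ell,\qquad\sigma'_{2j}(v'_\ell)=-(2\pi i)^{2j}\zeta(\ell-2j),\qquad\sigma'_{2j}(v'_{2j})=(2\pi i)^{2j},$$
for $0\leq j\leq m-3$. The class of $\Cell_{\alpha_n}$ is a rational combination of the $\sigma'$. Its periods are real, so $\sigma'_\ell$ does not occur, and we can write it as $\sum_jr_j\sigma'_{2j}$.

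The logarithmic form $\omega_{\beta_n}$ has class $a\,v'_\ell$ for some $a\in\Q^\times$. The class of any integrand can thus be written $a(Qv'_\ell+\sum_jP_jv'_{2j})$, where $P_j\in\Q$ and $Q$ is the integer of Corollary \ref{corWeak}. Pairing the two classes gives the stated formula, with $\gamma_j=-(-4)^ja\,r_j$.
\end{proof}

\end{document}
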